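\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Farey Tree and Horseshoe of Mixed-Mode Oscillations\\ in a Three-Variable Chemical Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The return map of the three-variable Boissonade--De~Kepper model is derived for large values of its parameter $\mu$, with error bounds for the map and its derivative. We prove that every state of the Farey tree occurs as an attractor once $\mu$ is large enough, and we give its parameter window in closed form. In the limit these windows have full measure. We also prove that a hyperbolic horseshoe accompanies the whole sequence. From the window of the state $1^N$ onwards, the horseshoe contains every pattern with at most $N$ consecutive small oscillations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many chemical oscillators alternate between excursions of two very different sizes. A cycle with $L$ large and $S$ small excursions is denoted by $L^S$. In the Belousov--Zhabotinsky reaction such cycles and their concatenations follow one another according to Farey arithmetic~\cite{masw}. This is the order of phase-locked states on a torus, but it also occurs in one-dimensional Z-maps with a vertical middle segment~\cite{ring}.

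Goryachev, Strizhak and Kapral~\cite{gsk} proposed a mechanism by which a flow could produce such a map. In simulations of a polynomial model~\cite{strik} they saw the slow manifold fold into a horseshoe-like set, crossed by a strongly repelling trajectory that separates small loops from large ones. Their evidence for the horseshoe was numerical, and the Farey order was explained by the resemblance of the computed map to a Z-map. Further simulations of the model were reported in Ref.~\cite{kaw}.

Much of the later theory rests on canards, trajectories that follow a repelling slow manifold~\cite{review}. Br{\o}ns \textit{et al.}~\cite{bkw} established stable $1^S$ cycles near a folded node. The work closest to ours is that of Krupa, Popovi\'c and Kopell~\cite{kpk}, applied in Ref.~\cite{dmkp}. They derived asymptotic formulae for the return map of a system with three time scales, and used a one-dimensional approximation to restrict the possible patterns. Affine return maps were fitted to numerical data by Kuehn~\cite{kuehn}. Patsios \textit{et al.}~\cite{pats} constructed vector fields that realize piecewise affine maps, and Rubin \textit{et al.}~\cite{rubin} applied rotation theory to a model with discontinuous resets. Horseshoes generated by canards have been proved to exist in the forced van der Pol equation~\cite{haiduc}, while chaotic mixed-mode sets in the Koper model have been located with the help of numerical computation~\cite{gl}. We know of no proof, for a given smooth reaction model, that all Farey states occur as attractors or that one horseshoe carries arbitrary mixed-mode patterns.

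In this paper we prove both statements for the model of Ref.~\cite{gsk} when its parameter $\mu$ is large. The central step is to show that the rescaled return map converges to an explicit piecewise affine contraction, and to resolve the thin layers at its discontinuities. The affine branches give the Farey tree and the layers give the horseshoe. Two ingredients are borrowed: the nearly conserved quantity of canard theory~\cite{ks}, and its use to count small loops of duration of order $\sqrt{\varepsilon\ln(1/\varepsilon)}$~\cite{kpk}. The arithmetic of a contraction with two affine branches is also known~\cite{keener,ln}. No numerical computation is used.

Section~\ref{model} introduces the model and the scaling. The return map is constructed in Sec.~\ref{flow}. In Sec.~\ref{mmo} we deduce the Farey tree, a sharp threshold for the appearance of competing attractors, and the horseshoe. The scope of the results is discussed in Sec.~\ref{conc}.

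\section{The model and its scaling}\label{model}

The model is
\begin{equation}\label{sys}
\dot x=\gamma(y-x^3+3\mu x),\qquad
\dot y=-2\mu x-y-z+\beta,\qquad
\dot z=\kappa(x-z).
\end{equation}
Put $x=\sqrt\mu X$, $y=\mu^{3/2}Y$, $z=\sqrt\mu Z$, $\beta=\sqrt\mu\,b$ and
\[
\varepsilon=1/(\gamma\mu),\qquad \eta=\sqrt\varepsilon,\qquad \ell=\ln(1/\varepsilon).
\]
Then
\begin{equation}\label{scaled}
\varepsilon\dot X=Y-X^3+3X,\qquad
\dot Y=-2X-Y+\varepsilon\gamma(b-Z),\qquad
\dot Z=\kappa(X-Z).
\end{equation}
These equations are unchanged by the reflection $(X,Y,Z,b)\to-(X,Y,Z,b)$. Replacing $Y$ by $p=3\dot X+X$ gives, exactly,
\begin{equation}\label{pform}
\dot X=\frac{p-X}{3},\qquad
\dot p=-\Big[\frac{3(X^2-1)}{\varepsilon}+\frac23\Big]p+3u,\qquad
u=\frac{2X}{9}+\gamma(b-Z).
\end{equation}

On the attracting sheets $|X|>1$ the limiting flow is therefore linear: $\dot X=-X/3$, $\dot Z=\kappa(X-Z)$. The motion from the landing point $X=-2$ to the fold $X=-1$ takes time $3\ln2$ and sends $Z$ to $\theta Z-I$, where
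\[
\theta=2^{-3\kappa},\qquad I=\frac{3\kappa(1-2\theta)}{3\kappa-1}>0,
\]
with $I=\ln2$ at $\kappa=1/3$. The limiting relaxation cycle reaches the fold at $Z=-Z_*$ and has multiplier $\lambda$, where
\begin{equation}
Z_*=\frac{I}{1+\theta},\qquad \lambda=\theta^2=2^{-6\kappa}.
\end{equation}
With $c=3\kappa$ one has $1+\theta-I=\theta(3c-1-2^c)/(c-1)$. The concave function $3c-1-2^c$ vanishes at $c=1$ and $c=3$, so $Z_*<1$ for $0<\kappa<1$.

At $X=-1$ the forcing $u$ changes sign when $Z=Z_c=b-2/(9\gamma)$. We measure the distance of the cycle from this threshold by
\begin{equation}\label{adef}
a=(1-\lambda)\frac{Z_c+Z_*}{\Delta}+\frac\lambda2-\frac{\theta}{2\sqrt2},
\qquad \Delta=2\kappa(1-Z_*)\,\eta\sqrt\ell .
\end{equation}

\emph{Throughout, $\kappa\in(0,1)$ is fixed, $\gamma$ lies in a compact subset of $(2/(9Z_*),\infty)$, $a$ lies in a bounded interval, and $\mu$ is large.} Equation~(\ref{adef}) then determines $\beta$, and $b=2/(9\gamma)-Z_*+O(\Delta)$. All estimates are uniform in $\gamma$ and $a$.

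In particular, one may fix $b\in(-Z_*,0)$ and use $\gamma$ as the control parameter, as in Ref.~\cite{gsk}. In an interval of width $O(\sqrt{\ln\mu/\mu})$ around $\gamma=2/[9(Z_*+b)]$, the parameter $a$ is an increasing and asymptotically affine function of $\gamma$.

\section{Construction of the return map}\label{flow}

Set $X=-1+\eta\xi$, $t=\eta\tau$ and $w=\gamma(Z_c-Z)$. The exact equations become
\begin{gather}
\frac{d\xi}{d\tau}=\frac V3,\qquad
\frac{dp}{d\tau}=\Big(Q_0-\frac{2\eta}3\Big)p+3\eta u,\qquad
\frac{dw}{d\tau}=\eta\gamma\kappa(Z-X),\label{local}\\
V=1+p-\eta\xi,\qquad Q_0=6\xi-3\eta\xi^2,\qquad u=w+\tfrac29\eta\xi.\nonumber
\end{gather}
For $\eta=0$ they conserve $pe^{p-9\xi^2}$. We use the normalization
\begin{equation}\label{hdef}
h=\frac{p\,e^{p-9\xi^2}}{3\sqrt\pi\,\eta}.
\end{equation}

The symbol $\delta$ denotes the first variation with respect to initial data, and $f\asymp g$ means that $f/g$ lies between two positive constants. The symbol $\vartheta$ stands for any quantity that is $O(\eta e^{C\sqrt\ell})$ for some constant $C$. It absorbs powers of $\ell$ and is smaller than every negative power of $\ell$. Sections~\ref{slow}--\ref{loops} use only that $b$ and $Z$ are bounded, so they also apply to the reflected system.

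\subsection{Slow manifold}\label{slow}

Start at $X=0$ with $|Y_{\rm in}+2|\le\eta$ and $Z=Z_{\rm in}$, and let $E=|\delta Y_{\rm in}|+|\delta Z_{\rm in}|$. The trajectory falls onto the left sheet and drifts to $X=-1$. We show that its values there, marked by the subscript $0$, satisfy
\begin{equation}\label{A}
\begin{aligned}
Z_0&=\theta Z_{\rm in}-I+O(\eta),&
\delta Z_0&=\theta\,\delta Z_{\rm in}+O(\eta E+|\delta Y_{\rm in}|),\\
h_0&=\tfrac12w_0+O(\eta),&
\delta h_0&=\tfrac12\delta w_0+O(\eta E).
\end{aligned}
\end{equation}

By Fenichel's theorem~\cite{fen}, a compact normally attracting part of the sheet and its stable fibres persist and depend on $\varepsilon$ with any finite degree of smoothness. Hence the transition map to $X=-3/2$ is $O(\varepsilon)$-close in $C^1$ to projection on the sheet followed by the limiting flow. Equation~(\ref{pform}) shows that $p=O(\varepsilon)$ in $C^1$ there.

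For $-1/(2\eta)\le\xi\le0$ take $\xi$ as the independent variable:
\[
\frac{dp}{d\xi}=-Ap+\frac{9\eta u}{V},\qquad A=\frac{2\eta-3Q_0}{V}.
\]
While $|p|\le1/10$ one has $A\ge10|\xi|$. Variation of constants then gives $p=O(\eta/(1+|\xi|))$, so the bound on $p$ persists. The variations at fixed $\xi$ obey
\[
\frac{d\,\delta p}{d\xi}=-(A+O(\eta))\,\delta p+\frac{9\eta}{V}\,\delta w,\qquad
\frac{d\,\delta w}{d\xi}=O(\eta)\,\delta w+O(\eta)\,\delta p .
\]
Thus $\delta w=O(E)$ and $\delta p=O(\eta E)$. The equation $dZ/dX=3\kappa(X-Z)/(p-X)$ now gives the first line of (\ref{A}).

Since $A=18|\xi|+O(\eta(1+\xi^2))$, the propagators from $\xi$ to $0$ in the equations for $p$ and $\delta p$ both equal $e^{-9\xi^2}+O(\eta(1+|\xi|)^3e^{-5\xi^2})$. Also $u/V=w_0+O(\eta(1+|\xi|))$, and similarly for $\delta w/V$. As $\int_{-\infty}^0e^{-9\xi^2}d\xi=\sqrt\pi/6$, we obtain
\[
p_0=\tfrac32\sqrt\pi\,\eta w_0+O(\varepsilon),\qquad
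\delta p_0=\tfrac32\sqrt\pi\,\eta\,\delta w_0+O(\varepsilon E).
\]
This is the second line of (\ref{A}).

\subsection{Passage near the fold}\label{pass}

Fix $R\ge2$. Start at $\xi=0$ with any bounded $h_0$ and $w_0$, and put $\nu=\gamma\kappa(1+Z_0)$. Follow the trajectory forward (upper signs) or backward (lower signs) until it leaves the box
\[
|p|\le\tfrac12,\qquad 3|\xi|\le R\sqrt\ell .
\]
The subscript $e$ marks values at the exit. We call the passage \emph{long} if $3|\xi_e|=R\sqrt\ell$, and \emph{short} otherwise. We shall prove that every passage satisfies
\begin{equation}\label{B1}
h_e=h_0\pm\tfrac12w_0+O(\eta)+\vartheta\,(|h_0|+|w_0|),
\end{equation}
and that a short passage satisfies
\begin{equation}\label{B2}
\begin{aligned}
w_e&=w_0+3\eta\nu\xi_e+O(\eta),\\
\delta h_0&=(1+\vartheta)\,\delta h_e\mp(\tfrac12+\vartheta)\,\delta w_0,\\
\delta w_e&=(1+\vartheta)\,\delta w_0+3\eta\,(\nu+O(1/\ell))\,\delta\xi_e .
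\end{aligned}
\end{equation}

In the box $V\asymp1$ and $w=w_0+O(\eta|\xi|)$. Differentiating (\ref{hdef}) gives
\begin{equation}\label{heq}
\frac{dh}{d\xi}=\frac{3\eta}{V}\Big[6\xi^2-(1+p)\Big(3\xi^2+\frac23\Big)\Big]h
+g\,u\,e^p\,\frac{1+p}{V},\qquad g=\frac{3}{\sqrt\pi}e^{-9\xi^2}.
\end{equation}
Since $g(e^p-1)=O(\eta|h|)$, this reads
\[
dh/d\xi=\vartheta h+g\,[w_0+O(\eta|\xi|)].
\]
In particular $h$ stays bounded. For either kind of exit it follows that $e^{-9\xi_e^2}=O(\eta)$ and $|\xi_e|\asymp\sqrt\ell$. Since $\int_0^\infty g\,d\xi=1/2$, integration gives (\ref{B1}).

Now let the passage be short, so that $|p_e|=1/2$. Integration from the exit gives $h=(1+\vartheta)h_e+O(e^{-9\xi^2})$. Hence $p=\bar p+\vartheta$, where $\bar p(\xi)$ is the level curve $h=h_e$ through the exit point. This curve satisfies
\begin{equation}\label{pbar}
\frac{d\bar p}{d\xi}=\frac{18\xi\bar p}{1+\bar p},\qquad
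|\bar p|\le Ce^{-9|\xi_e||\xi_e-\xi|}.
\end{equation}
The elapsed time is $\tau_e=\int_0^{\xi_e}3\,d\xi/V=3\xi_e+O(1)$, which gives the first line of (\ref{B2}).

At fixed $\xi$ one has $\delta p=3\sqrt\pi\,\eta\,e^{9\xi^2-p}\,\delta h/(1+p)$. Thus $h\,\delta p=O(\delta h)$ and $g\,\delta p=O(\eta\,\delta h)$, and the variational equations are
\begin{equation}\label{var}
\frac{d\,\delta h}{d\xi}=\vartheta\,\delta h+(1+\vartheta)ge^p\,\delta w,\qquad
\frac{d\,\delta w}{d\xi}=O(\eta)\,\delta w-3\eta(\nu+\vartheta)\frac{\delta p}{V^2}.
\end{equation}
Let $m$ be the value of this $\delta h$ at $\xi_e$, and let
\[
M=\sup_\xi\frac{|\delta h|}{|m|+e^{-9\xi^2}|\delta w_0|}.
\]
Integrating the second equation from $0$ gives
\[
\delta w=(1+\vartheta)\,\delta w_0+O(\varepsilon M)\big(e^{9\xi^2}|m|+\sqrt\ell\,|\delta w_0|\big).
\]
Insert this in the first equation and integrate from $\xi_e$. One finds $M\le C+C\varepsilon\sqrt\ell\,M$, so $M$ is bounded. The same integration then yields
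\[
\delta h=(1+\vartheta)m+O(e^{-9\xi^2})\,\delta w_0,\qquad
\delta h_0=(1+\vartheta)m\mp(\tfrac12+\vartheta)\,\delta w_0 .
\]

The exit point moves by $\delta\xi_e=-\delta p/(dp/d\xi)=-(1+\vartheta)m/(18\xi_eh_e)$. On the exit face (\ref{hdef}) gives, exactly,
\begin{equation}\label{face}
\delta h_e=-18\,\xi_eh_e\,\delta\xi_e .
\end{equation}
So $\delta h_e=(1+\vartheta)m$, which proves the second line of (\ref{B2}). It also shows that
\[
\delta p=-(1+\vartheta)\frac{18\xi_e\bar p}{1+\bar p}\,\delta\xi_e+O(\eta)\,\delta w_0 .
\]
Therefore
\[
\delta\tau_e=\frac{3\,\delta\xi_e}{V_e}-\int_0^{\xi_e}\frac{3\,\delta p}{V^2}\,d\xi
=\Big[\frac{3}{1+p_e}+\int_0^{\xi_e}\frac{54\,\xi_e\bar p}{(1+\bar p)^3}\,d\xi+\vartheta\Big]\delta\xi_e+\vartheta\,\delta w_0 .
\]
By (\ref{pbar}), replacing $\xi_e$ by $\xi$ in the last integrand changes the integral by $O(1/\ell)$. The integral then equals $3-3/(1+p_e)+O(\eta)$, so the bracket is $3+O(1/\ell)$. The second equation of (\ref{var}), together with the shift of the exit point, now gives the last line of (\ref{B2}).

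\subsection{Small and large loops}\label{loops}

A short forward passage ends at $p=-1/2$ if $h_e<0$ and at $p=1/2$ if $h_e>0$. In both cases we continue with the variable $\sigma=\ln|p|$.

\emph{Small loop.} If $h_e<0$, the trajectory turns back and reaches $p=-1/2$ again. We show that it does so at a point $(\xi',w')$ with
\begin{equation}\label{C}
\begin{aligned}
\xi'&=-\xi_e+\vartheta,&\delta\xi'&=-(1+\vartheta)\,\delta\xi_e+\vartheta\,\delta w_e,\\
w'&=w_e+O(\eta),&\delta w'&=(1+\vartheta)\,\delta w_e+o(\eta)\,\delta\xi_e .
\end{aligned}
\end{equation}

Write $w=w_e+\eta W$ and regard $w_e$ as a parameter. For $|\xi|\le C\sqrt\ell$ and $1/4\le-p\le C\ell$, system (\ref{local}) is $\vartheta$-close in $C^1$ to
\[
\frac{d\xi}{d\tau}=\frac{1-e^\sigma}3,\qquad
\frac{d\sigma}{d\tau}=6\xi,\qquad
\frac{dW}{d\tau}=\gamma\kappa(1+Z_e).
\]
This system conserves $K=9\xi^2+U(\sigma)$, where $U=e^\sigma-\sigma$, and $K\asymp\ell$. It returns to $\sigma=-\ln2$ at $\xi=-\xi_e$ after the time
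\[
T(K)=\int_{-\ln2}^{\sigma_{\max}}\frac{d\sigma}{\sqrt{K-U(\sigma)}} .
\]
Split the integral where $U=K/2$, keeping the splitting point fixed when differentiating. The lower range has length $O(\ln K)$, and $K-U\asymp K$ on it. On the upper range integrate with respect to $K-U$, and use $d\sigma/dU=O(K^{-1})$ and $d^2\sigma/dU^2=O(K^{-2})$. This gives
\[
T=O(K^{-1/2}\ln K),\qquad dT/dK=O(K^{-3/2}\ln K).
\]
Thus $\delta T=o(1)\,\delta\xi_e$, and (\ref{C}) holds for the limiting system.

Along the limiting orbit the Jacobian matrix is $O(1+e^\sigma)$, and $\int e^\sigma d\tau=T+6\xi_e=O(\sqrt\ell)$. Second derivatives are $O(\ell)$. By Gronwall's inequality, the true solution and its first variation differ from the limiting ones by $\vartheta e^{O(\sqrt\ell)}=\vartheta$. The final crossing is transversal, with $|d\sigma/d\tau|\asymp\sqrt\ell$. This proves (\ref{C}). During the turn $V$ changes sign twice, so $X$ makes one oscillation, of amplitude $O(\eta\sqrt\ell)$.

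After the turn $h$ remains bounded, by (\ref{heq}). The faces $|p|=1/2$ can then be met only where $|\xi|\asymp\sqrt\ell$, and for $\xi<0$ the flow points inward there. So the trajectory reaches $\xi=0$. This last segment is a short backward passage, with $R+1$ in place of $R$.

\emph{Large loop.} If $h_e>0$, the trajectory jumps to $X=0$. We show that it arrives with
\begin{equation}\label{D}
\begin{aligned}
w&=w_e+O(\eta),&\delta w&=(1+\vartheta)\,\delta w_e+o(\eta)\,\delta\xi_e,\\
Y&=2+O(\varepsilon\ell),&\delta Y&=O(\varepsilon\sqrt\ell)\,(|\delta\xi_e|+|\delta w_e|).
\end{aligned}
\end{equation}

With $Q=Q_0-2\eta/3+3\eta u/p$, the equations are
\[
\frac{d\xi}{d\sigma}=\frac{V}{3Q},\qquad
\frac{dw}{d\sigma}=\frac{\eta\gamma\kappa(Z-X)}{Q}.
\]
For $\xi_e\le\xi\le1/\eta$ one has $Q\asymp\xi$ and $V\asymp p$, so $\xi^2\asymp\ell+p$. Hence $X=0$ is reached within a $\sigma$ interval of length $O(\ell)$, and
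\begin{equation}\label{ints}
\int\xi^{-k}\,d\sigma=O(\ell^{-k/2}\ln\ell),\qquad k=1,3.
\end{equation}
This gives the estimate of $w$. The estimate of $Y$ follows from $Y_e=2+O(\varepsilon\ell)$ and $dY/d\sigma=O(\varepsilon)+O(\eta/\xi)(Y-2)$.

The variations at fixed $\sigma$ obey
\begin{align*}
\frac{d\,\delta\xi}{d\sigma}&=-\Big[\frac{\eta}{3Q}+\frac{\partial_\xi Q}{Q}\frac{d\xi}{d\sigma}\Big]\delta\xi+O(\eta/\xi^2)\,\delta w,\\
\frac{d\,\delta w}{d\sigma}&=O(\eta/\xi)\,\delta w+O(\eta/\xi^2)\,\delta\xi .
\end{align*}
Here $\partial_\xi Q\ge dQ_0/d\xi\ge0$ and $Q=Q_0(1+O(\eta))$. The homogeneous solution of the first equation therefore decays at least as fast as $Q_0^{-1+O(\eta)}\asymp1/\xi$, and
\[
|\delta\xi|\le\frac C\xi\big(\xi_e|\delta\xi_e|+\eta\sup|\delta w|\big).
\]
The second equation and (\ref{ints}) give the estimate of $\delta w$. Moving to the plane $X=0$ requires the shift $\delta\sigma=-3Q\,\delta\xi/V=O(\eta)\,\delta\xi$, which does not affect that estimate. On this plane $Y=\varepsilon p/3$, so $\delta Y=Y\delta\sigma$. This completes the proof of (\ref{D}).

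\subsection{First return map}\label{map}

Fix a large constant $B$. The surface of section $\Sigma$, with coordinates $(\upsilon,\zeta)$, is
\[
X=0,\quad Y=-2+\eta\upsilon,\quad \theta Z-I=Z_c-\Delta\zeta,\qquad |\upsilon|\le1,\quad|\zeta|\le B.
\]
Number the forward passages near $X=-1$ by $j=0,1,\dots$, and for passage $j$ put
\[
\zeta_j=\frac{w_0}{\gamma\Delta},\qquad k_j=\frac{h_e}{\gamma\Delta},\qquad \rho_j=\frac{3\xi_e}{\sqrt\ell}.
\]
The sign of $k_j$ decides whether a small or a large loop follows, and $\rho_j$ measures the length of the canard segment. A long passage has $k_j=O(\varepsilon^{R^2-1})$. For a short one, (\ref{hdef}) and (\ref{face}) give
\begin{equation}\label{rho}
|k_j|\asymp\ell^{-1/2}\varepsilon^{\rho_j^2-1},\qquad
\delta\rho_j=-\frac{\delta k_j}{2\ell\rho_jk_j}.
\end{equation}

By (\ref{A})--(\ref{B2}), both $\zeta_0$ and $k_0$ equal $\zeta+O(\ell^{-1/2})$, and this holds in $C^1$ when the passage is short. Suppose that passage $j$ is short and $k_j<0$. We combine it with the turn, the backward passage and the next forward passage. Since $\gamma\Delta=2\eta\nu\sqrt\ell\,(1+O(\Delta))$, the result is
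\begin{equation}\label{rec}
\begin{aligned}
\zeta_{j+1}&=\zeta_j+\rho_j+O(\ell^{-1/2}),&
\delta\zeta_{j+1}&=(1+\vartheta)\,\delta\zeta_j+(1+o(1))\,\delta\rho_j,\\
k_{j+1}&=k_j+\zeta_{j+1}+O(\ell^{-1/2}),&
\delta k_{j+1}&=(1+\vartheta)\,\delta k_j+(1+\vartheta)\,\delta\zeta_{j+1}.
\end{aligned}
\end{equation}
The formula for $\delta k_{j+1}$ is used only when passage $j+1$ is short.

If $k_j$ is bounded, (\ref{rho}) gives $\rho_j\ge1-o(1)$. Inductively, $k_j\ge(j+1)(\zeta+j/2)-o(1)$. Hence at most $2B+1$ small loops occur, and all $\zeta_j$ and $k_j$ stay bounded.

Let $D\subset\Sigma$ be the set of points all of whose passages are short. A point of $D$ makes some number $s$ of small loops and then jumps. By (\ref{B2}) and (\ref{D}), it reaches $X=0$ with
\[
Z_{\rm out}=Z_c-\Delta(\zeta_s+\rho_s/2)+O(\eta).
\]

For the right half of the cycle we apply the same estimates to the reflected system. By (\ref{A}), it reaches its fold with $Z_0=-Z_*+O(\Delta)$, and so with
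\[
w_0=2\gamma Z_*-\tfrac49+O(\Delta).
\]
This is bounded below by a positive constant, by the assumption on $\gamma$. Then $h_e\asymp1$ and $3\xi_e=\sqrt{\ell/2}+O(\ell^{-1/2})$. The trajectory jumps without a small loop, and the passage lowers the reflected $Z$ by $\Delta/(2\sqrt2)+O(\eta)$. Here $\delta\xi_e=O(E)$, so the passage and the jump change $\delta Z$ by only $\vartheta E$. Undoing the reflection, the trajectory returns to $X=0$ with
\[
Z=\theta Z_{\rm out}+I+\frac{\Delta}{2\sqrt2}+O(\eta),\qquad Y=-2+O(\varepsilon\ell).
\]
Using $(1-\theta)I=(1-\lambda)Z_*$ and (\ref{adef}), we obtain the return map $\Pi:(\upsilon,\zeta)\mapsto(\upsilon',\zeta')$ on $D$:
\begin{equation}\label{ret}
\begin{aligned}
\zeta'&=a+\lambda\big[\zeta_s+\tfrac12(\rho_s-1)\big]+O(\ell^{-1/2}),&\upsilon'&=\vartheta,\\
\delta\zeta'&=(\lambda+\vartheta)\,\delta\zeta_s+\big(\tfrac\lambda2+o(1)\big)\,\delta\rho_s,&
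\delta\upsilon'&=\vartheta\,(|\delta\zeta_s|+|\delta\rho_s|).
\end{aligned}
\end{equation}

The divergence of (\ref{scaled}) is $3(1-X^2)/\varepsilon-1-\kappa$. The segments with $|X|<1$ contribute $O(\ell)$ to its time integral, because $\int|Q_0|\,d\tau=O(\ell)$ on each passage, turn and jump. The drift from $X=-3/2$ to $X=-5/4$ contributes a negative amount of order $1/\varepsilon$. Liouville's formula gives, for some $c>0$,
\begin{equation}\label{det}
|\det D\Pi|\le e^{-c/\varepsilon}.
\end{equation}

Call a point \emph{regular} if $\zeta$ is at distance at least $d=\ell^{-1/3}$ from the set $\{0,-\frac12,-1,\dots\}$. For such a point, induction in (\ref{rho}) and (\ref{rec}) gives
\[
k_j=(j+1)(\zeta+j/2)+O(\ell^{-1/2}),\quad
\rho_j=1+O(\ell^{-1}\ln\ell),\quad
\delta\rho_j=O(\ell^{-2/3})\,\delta k_j .
\]
Regular points therefore belong to $D$, and on them
\begin{equation}\label{F}
\begin{gathered}
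\Pi(\upsilon,\zeta)=\big(0,F(\zeta)\big)+O(\ell^{-1/2})\quad\text{in }C^1,\\
F(\zeta)=a+\lambda\,[\zeta+s(\zeta)],\qquad s(\zeta)=\min\{j\ge0:\ \zeta>-j/2\}.
\end{gathered}
\end{equation}
The number of small loops is $s(\zeta)$. We call the interval on which $s(\zeta)=j$ sector $j$.

\section{Mixed-mode states}\label{mmo}

Each return consists of $s$ small oscillations and one large one. An orbit is thus described by its sequence of values of $s$. The state $L^S$ is the periodic sequence of $L-1$ zeros followed by $S$.

\subsection{Emergence of the Farey tree}\label{farey}

Write a rational number $r\ge0$ as $r=j+f$, where $j$ is an integer and $f\in[0,1)$ has denominator $q$ in lowest terms. Define the window $J(r)=(a_r,a_r+W_r)$ by
\begin{equation}\label{win}
a_r=-\frac{j(1+\lambda)}2-(1-\lambda)^2\sum_{i\ge1}\lambda^{i-1}\lfloor if\rfloor,\qquad
W_r=\frac{(1-\lambda)^2\lambda^{q-1}}{1-\lambda^q}\quad(q\ge2).
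\end{equation}
For integers put $W_0=\infty$ and $W_j=(1-\lambda)/2$, $j\ge1$.

\medskip\noindent\textbf{Result 1.} \emph{Let $1/6<\kappa<1$. The windows $J(r)$ are disjoint, move to the left as $r$ increases, and cover almost every $a$. For all sufficiently large $\mu$ the following holds, simultaneously for all $r$. If $a\in J(r)$ is at distance at least $2\ell^{-1/3}$ from the ends of $J(r)$, then (\ref{sys}) has an attracting cycle with $q$ large and $qr$ small oscillations, in the order}
\begin{equation}\label{word}
s_i=\lfloor(i+1)r\rfloor-\lfloor ir\rfloor .
\end{equation}
\emph{In a bounded interval, the values of $a$ not covered in this way have measure $O(\ell^{-1/3}\ln^2\ell)$.}
\medskip

The words (\ref{word}) are those of the Farey tree, in which the word of a mediant is the concatenation of the words of its two parents. As $a$ decreases one meets $1^0,\dots,3^1,2^1,1^1,1^2,\dots$, with the concatenated states in between. At finite $\mu$ the result covers all denominators up to $\ln\ell/[3\ln(1/\lambda)]-O(1)$.

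We first find the cycles of $F$. Its fixed point $(a+\lambda j)/(1-\lambda)$ lies inside sector $j$ exactly when $a\in J(j)$. Between $J(j+1)$ and $J(j)$ there is a gap of length $\lambda$. In this gap put $a=-j(1+\lambda)/2-\lambda\alpha$, with $0<\alpha<1$, and $\zeta=-j/2+\lambda v$. On sectors $j$ and $j+1$ the map becomes
\begin{equation}\label{two}
v\mapsto\lambda v-\alpha+\mathbf 1_{\{v<0\}} .
\end{equation}
After a change of sign, an orbit of (\ref{two}) stays in $[-\alpha,1-\alpha)$. This interval lies within the two sectors because $\lambda<1/2$.

The cycles of (\ref{two}) are known~\cite{keener,ln}, and we recall the computation. The function
\[
G(\phi)=\sum_{k\ge1}\lambda^{k-1}\big(\lfloor\phi-(k-1)f\rfloor-\lfloor\phi-kf\rfloor\big)
=\lfloor\phi\rfloor-(1-\lambda)\sum_{k\ge1}\lambda^{k-1}\lfloor\phi-kf\rfloor
\]
has period 1 and is nonincreasing on $[0,1)$. A cycle with the word (\ref{word}) must be $v_i=G(if)-\alpha/(1-\lambda)$. This sequence is an orbit if $v_i<0$ exactly when the fractional part of $if$ is at least $1-f$. It is therefore an orbit avoiding $0$ precisely when
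\[
G(1-f)<\frac{\alpha}{1-\lambda}<G(1-f-1/q).
\]
This is the condition $a\in J(r)$. The right end of $J(r)$ is given by the formula for $a_r$ with $\lceil if\rceil-1$ in place of $\lfloor if\rfloor$.

If $f<f'$ then $\lfloor if\rfloor\le\lceil if'\rceil-1$, so the windows are disjoint and ordered. Euler's function satisfies $\sum_{q\ge1}\varphi(q)\lambda^q/(1-\lambda^q)=\lambda/(1-\lambda)^2$. It follows that the windows in one gap have total length $\lambda$, which is the length of the gap.

We now pass to the flow. Each point $\zeta^{(i)}$ of the cycle of $F$ depends on $a$ with slope $1/(1-\lambda)$. Under the hypothesis on $a$, it is therefore at distance at least $2d$ from the discontinuities. The rectangles $|\upsilon|\le1$, $|\zeta-\zeta^{(i)}|\le d$ consist of regular points. Since $\lambda d+O(\ell^{-1/2})<d$, Eq.~(\ref{F}) shows that $\Pi$ maps each rectangle into the next, and that it is a contraction there. Neither bound depends on $q$. So $\Pi^q$ has an attracting fixed point with the word (\ref{word}).

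Finally, each gap contains fewer than $q$ windows of denominator $q$. The uncovered measure is thus $O(d)+O\big(\sum_qq\min(d,\lambda^q)\big)=O(d\ln^2d)$. This proves Result~1.

\subsection{Competing attractors}\label{comp}

Whether the Farey state is the only attractor of $F$ depends on $\kappa$. The threshold is $\kappa_*=\frac16\log_23\approx0.264$, at which $\lambda=1/3$.

\medskip\noindent\textbf{Result 2.} \emph{If $\kappa_*<\kappa<1$ and $a\in J(r)$ is fixed, the fraction of the area of $\Sigma$ attracted to the cycle of Result~1 tends to $1$ as $\mu\to\infty$. If $1/6<\kappa<\kappa_*$, there is an interval of $a$ in which, for large $\mu$, a Farey state coexists with an attracting state $2^2$, which is not of the form (\ref{word}).}
\medskip

Let $\lambda<1/3$, and consider an orbit of $F$ that avoids the discontinuities. Since $|F(\zeta)|\le|a|+\lambda(|\zeta|+1)$, it stays in $[-B,B]$ for large $B$. Let $j$ and $j+n$ be the lowest and highest sectors that it visits infinitely often.

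Suppose that $n\ge2$. Then $a<0$, since otherwise $F>0$. On sector $i\ge1$ the quantity $\zeta+s(\zeta)$ lies between $i/2$ and $(i+1)/2$. At a visit to sector $0$ it is positive and smaller than at the preceding step. So it eventually lies between $j/2$ and $(j+n+1)/2$, and the orbit lies in an interval of length $\lambda(n+1)/2$. But sectors $j$ and $j+n$ are a distance $(n-1)/2$ apart. This forces $\lambda\ge(n-1)/(n+1)\ge1/3$, a contradiction.

If $n=0$, the orbit converges to a fixed point in the closure of sector $j$, and so $r=j$. If $n=1$, it is eventually an orbit of (\ref{two}) that changes sign infinitely often. This requires $0<\alpha<1$, so $j<r<j+1$.

In the latter case join the ends of $[-\alpha,1-\alpha)$ to form a circle. The map (\ref{two}) is injective and preserves cyclic order, so it carries the $q$ arcs between points of the cycle cyclically into one another. Every orbit thus enters the arc containing $0$. On each side of $0$ in this arc, the $q$th iterate is affine with slope $\lambda^q$ and fixes the endpoint. The orbit therefore converges to the cycle.

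Hence all but countably many $\zeta$ reach a small fixed neighborhood of the cycle in finitely many steps without meeting a discontinuity. By (\ref{F}), the points $(\upsilon,\zeta)$ then lie in the basin for large $\mu$. Dominated convergence gives the first statement.

For the second statement, consider the period-two orbit of the affine branches $s=0$ and $s=2$. Its points are
\[
\zeta_+=\frac{a(1+\lambda)+2\lambda}{1-\lambda^2},\qquad \zeta_-=\zeta_+-\frac{2\lambda}{1+\lambda}.
\]
They lie in sectors $0$ and $2$ when $0<\zeta_+<2\lambda/(1+\lambda)-1/2$. For $\lambda>1/3$ this defines a nonempty open interval of $a$, which meets some $J(r)$ because the windows are dense. Both cycles persist by the contraction argument of Sec.~\ref{farey}.

\subsection{Embedding of mixed-mode orbits in a horseshoe}\label{shoe}

We turn to the layers excluded from (\ref{F}). Let $F_0(\zeta)=a+\lambda\zeta$ be the branch with no small loops.

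\medskip\noindent\textbf{Result 3.} \emph{Let $0<\kappa<1$, $N\ge1$, and fix $a<-(N-1)(1+\lambda)/2$. Choose an integer $n\ge0$ such that}
\begin{equation}\label{ncond}
F_0^{\,n}\big(a+\lambda(N+1)/2\big)<-(N-1)/2 .
\end{equation}
\emph{For all sufficiently large $\mu$, system (\ref{sys}) has a compact hyperbolic invariant set on which a return map is conjugate to the full shift on $N+1$ symbols. The symbol $j<N$ is one return with $j$ small loops. The symbol $N$ is one return with $N$ small loops followed by $n$ returns with none.}
\medskip

Such an $n$ always exists, because the iterates of $F_0$ tend to $a/(1-\lambda)<a$. The case $N=1$ gives a horseshoe of mixed-mode orbits for every $a<0$, that is, as soon as the window of $1^0$ is left.

One may take $n=0$ exactly when $a$ lies below the right end of $J(N)$. From there on, a single horseshoe contains every state $L^S$ with $S\le N$, and every periodic or aperiodic concatenation of these states. Its entropy is $\ln(N+1)$ per large oscillation.

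To prove Result~3, consider the layer $|\zeta+j/2|\le d$. Call a vector \emph{horizontal} if $|\delta\upsilon|\le3|\delta\zeta|$. The passages $i<j$ have $k_i\le-1/2+o(1)$, so they are short and have $\rho_i=1+o(1)$. For horizontal vectors, (\ref{rec}) gives
\begin{equation}\label{layer}
\zeta_j=j/2+o(1),\qquad \delta\zeta_j=(1+o(1))\,\delta\zeta,\qquad \delta k_j=(j+1+o(1))\,\delta\zeta,
\end{equation}
the last relation holding wherever passage $j$ is short.

The function $k_j$ is continuous, because trajectories leave the box transversally. It is negative on the left edge of the layer and positive on the right edge. The passage is short exactly when $|k_j|$ exceeds its value at the corresponding corner of the box, and there $k_j$ increases with $\zeta$. Hence the long passages form one vertical strip. On each side of this strip, $\rho_j$ grows monotonically from $1+o(1)$ to $R$ as the strip is approached.

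Restrict $\rho_j$ to a compact subinterval of $(1,R)$. By (\ref{rho}), $|\delta\rho_j|\ge\varepsilon^{-c}|\delta\zeta|$ for some $c>0$. On the side $k_j>0$ we have $s=j$, and (\ref{ret}) gives
\begin{equation}\label{right}
\zeta'=a+\tfrac\lambda2(j+\rho_j-1)+o(1),\qquad
\delta\zeta'=\big(\tfrac\lambda2+o(1)\big)\,\delta\rho_j .
\end{equation}
On the side $k_j<0$ one more small loop occurs. Then $k_{j+1}=j/2+\rho_j+o(1)>0$, so $\rho_{j+1}=1+o(1)$ and $\delta\rho_{j+1}=O(1/\ell)\,\delta\rho_j$. Thus $s=j+1$ and
\begin{equation}\label{left}
\zeta'=a+\lambda(j/2+\rho_j)+o(1),\qquad
\delta\zeta'=(\lambda+o(1))\,\delta\rho_j .
\end{equation}
On both sides $\delta\upsilon'=\vartheta\,\delta\zeta'$.

Let $P$ be the rectangle $|\upsilon|\le1$, $\zeta\in P_0=[-(N-1)/2-\chi,\ \chi]$. By hypothesis we can choose $\chi>0$ so small that both $a+\lambda(N-1)/2$ and the left side of (\ref{ncond}) lie to the left of $P_0$. We then choose $R$ and $B$ large, and finally $\mu$ large.

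For each $j\le N-1$, the range of (\ref{right}) covers a neighborhood of $P_0$. So layer $j$ contains a vertical strip $V_j\subset P$ that $\Pi$ stretches exactly across $P$.

Since $a$ is negative and lies to the left of $P_0$, the intervals $F_0^{-i}(P_0)$, $1\le i\le n$, are compact subsets of sector $0$. For $j=N-1$ the range of (\ref{left}) covers a neighborhood of $F_0^{-n}(P_0)$. By (\ref{F}), the left side of layer $N-1$ therefore contains a vertical strip $V_N$ that $\Pi^{n+1}$ stretches exactly across $P$.

Let $\Phi=\Pi$ on $V_0,\dots,V_{N-1}$ and $\Phi=\Pi^{n+1}$ on $V_N$. The images of the strips are disjoint, because $\Pi$ is injective and $\Pi^n(V_N)$ does not meet $V_0,\dots,V_{N-1}$. By (\ref{right}), (\ref{left}) and (\ref{F}), $D\Phi$ sends every horizontal vector to one with
\[
|\delta\upsilon'|\le\tfrac13|\delta\zeta'|,\qquad |\delta\zeta'|\ge3|\delta\zeta| .
\]
Consequently, a nonzero vector with $|\delta\zeta'|\le|\delta\upsilon'|/3$ has a preimage that is not horizontal, that is, with $|\delta\zeta|<|\delta\upsilon|/3$. Compare the area spanned by this preimage and $\partial_\zeta$ with the area spanned by their images. With (\ref{det}), this gives
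\[
|\delta\upsilon'|\le|\det D\Phi|\,|\delta\upsilon|\le\tfrac13|\delta\upsilon| .
\]

Thus $\Phi$ maps $N+1$ disjoint vertical strips onto disjoint horizontal strips, with vertical sides going to vertical sides. Its derivative preserves and expands the cone $|\delta\upsilon|\le|\delta\zeta|/3$, and the inverse derivative preserves and expands the cone $|\delta\zeta|\le|\delta\upsilon|/3$, in both cases by a factor of at least 3. These are the Conley--Moser conditions. They imply that the points remaining in the strips for all time form a hyperbolic set on which $\Phi$ is conjugate to the full shift~\cite{moser,kh}. This proves Result~3.

Within $D$ the threshold $a=0$ is sharp. Indeed, $k_s>0>k_{s-1}$ and (\ref{rec}) give $\zeta_s\ge-o(1)$, and the same holds for $s=0$. Hence $\zeta'\ge a-o(1)$ on all of $D$. For fixed $a>0$ every image in $\Sigma$ is then a regular point of sector $0$, and the only orbit that stays in $D$ for all time is the cycle $1^0$.

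\subsection{Relation to the Z-map and to tori}\label{zmap}

Equation~(\ref{two}) is the vertical limit of the Z-map of Ref.~\cite{ring}, with both slopes equal to $2^{-6\kappa}$. For large $\mu$, the identification suggested in Ref.~\cite{gsk} thus follows from the differential equations.

The two maps differ inside the layers. By (\ref{right}) and (\ref{left}), both branches of $\Pi$ turn upward as they approach the discontinuity. By (\ref{rho}), their height is an affine function of
\[
\rho_j=\big[1+\ell^{-1}\ln(1/|k_j|)\big]^{1/2}+o(1).
\]
The slope is very large there, but finite. It is this overshoot that carries the horseshoe, which the limiting contraction does not have.

Invariant tori can be excluded from the region we have described. By Sec.~\ref{shoe}, $D$ is a finite union of vertical strips. An invariant torus whose section consisted of simple closed curves in $D$ would give a finite family of curves permuted by $\Pi$. Each curve bounds a disk in one strip, and $\Pi$ would permute these disks. This contradicts (\ref{det}).

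\section{Conclusions}\label{conc}

For large $\mu$, the Farey order and the horseshoe proposed in Ref.~\cite{gsk} are consequences of the equations of the model. Each small loop shifts the slow variable by almost the same amount, and each large loop contracts it by the factor $2^{-6\kappa}$. This gives the Farey tree, with the explicit windows (\ref{win}), and a complete devil's staircase in the limit. For $\kappa>\frac16\log_23$ the Farey state attracts all but a vanishing fraction of the section, and below this value other attractors can coexist with it. Trajectories that follow the repelling sheet somewhat longer form a hyperbolic horseshoe, which is present together with the stable states.

The results have definite limits. The errors decrease only as powers of $1/\ln\mu$, and we give no numerical bound on the required $\mu$. In particular, the value $\mu=2$ simulated in Ref.~\cite{gsk} is not covered. The model has one steady state there and three in our regime, and we do not derive the saddle-node onset reported there. We have also not determined the attractors in the small parameter set left over by Result~1, nor followed the long canards. Tori that pass through the latter are not excluded.

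\end{document}
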